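\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{brule}{Branching Rule}
\newcommand{\dtwoa}{\textsc{Dilation $2$-Augmentation}}
\newcommand{\tsat}{\textsc{Table-SAT}}
\newcommand{\kdd}{K_{d,d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\W}[1]{\mathsf{W[#1]}}

\title{Metric Dilation on Biclique-Free Graphs and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph on the points of the shortest-path metric of an unweighted graph $\Gamma$, with each edge weighted by the distance between its ends. \dtwoa{} asks whether adding at most $k$ edges turns $G$ into a $2$-spanner of this metric. Banik et al.\ (STACS 2025) proved that the problem is $\FPT$ when $G$ has no $\kdd$ subgraph, with a running time that is doubly exponential in $d$. We prove the following.
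\begin{itemize}
\item The problem can be solved in time $k^{\cO(dk)}\cdot n^{\cO(1)}$. The graph $G$ may even contain copies of $\kdd$, provided that each of them dominates $G$.
\item This condition is the exact boundary of tractability. On every hereditary class that does not satisfy it for any $d$, the problem is $\W2$-hard.
\item Unless $\FPT=\W1$, the exponent cannot be made sublinear in $k$ or in $d$. An exponent $o(k\log k)$ for $d=2$ would give a subexponential algorithm for a generalization of $3$-SAT to arbitrary truth tables. Under ETH, the exponent $\Theta(dk\log k)$ is optimal for all $d\ge2$. There is no polynomial kernel, even for planar $G$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{itemize}
\end{abstract}

\section{Introduction}

Let $(V,d_M)$ be a finite metric space, and let $G$ be a graph on $V$ in which every edge $uv$ has weight $d_M(u,v)$. The \emph{dilation} of $G$ is the least $t$ such that $d_G(u,v)\le t\cdot d_M(u,v)$ for all $u,v\in V$. A graph of dilation at most $t$ is a \emph{$t$-spanner}~\cite{PS}. Narasimhan and Smid~\cite{NS} asked how to choose $k$ new edges that reduce the dilation of a given graph as much as possible. The decision version reads as follows.

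\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsc{Dilation $t$-Augmentation}\\
\textbf{Input:} A metric space $(V,d_M)$, a graph $G$ on $V$, and an integer $k$.\\
\textbf{Question:} Can at most $k$ edges be added to $G$ so that its dilation is at most $t$?}}
\end{center}

For general metrics, Gudmundsson and Wong~\cite{GW} approximate the best dilation within a factor $\cO(k)$, and Buchin et al.~\cite{BBGW} give bicriteria approximations. Banik, Fomin, Golovach, Inamdar, Jana and Saurabh~\cite{Banik} studied the parameterized complexity of the problem for shortest-path metrics of unweighted graphs. Their main theorem states that the case $t=2$ can be solved in time $f(k,d)\cdot n^{\cO(1)}$ when $G$ is \emph{$\kdd$-free}, that is, has no $\kdd$ subgraph. They also showed that the case $t=3$ is $\W1$-hard on star forests.

Their algorithm enumerates the subsets of a set of $\cO((d+k)k^{d+1})$ vertices, and tracing its analysis gives
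\[
f(k,d)=2^{\cO((d+k)k^{d+2})}.
\]
We know of no later improvement. By comparison, \textsc{Dominating Set} on $\kdd$-free graphs takes time $2^{\cO(k\log k)}n^{\cO(1)}$ for every fixed $d$~\cite{FPST}. This raises two questions.

\begin{center}
\emph{How fast can \dtwoa{} be solved on $\kdd$-free graphs?\\ On exactly which graph classes is it $\FPT$?}
\end{center}

\subsection{Our Model, Results, and Methods}

We use the model of~\cite{Banik}. An instance is a triple $(G,\Gamma,k)$, where $\Gamma$ is an arbitrary connected unweighted graph on the vertex set $V$ of $G$, and the metric is $d_\Gamma$. Only $G$ is restricted.

\begin{definition}
A graph $G$ is \emph{$\kdd$-dominated} if $G-N_G[u]$ is $\kdd$-free for every vertex $u$. Equivalently, the vertex set of every $\kdd$ subgraph dominates $G$.
\end{definition}

All $\kdd$-free graphs are $\kdd$-dominated. So are many dense graphs, such as arbitrary joins of $\kdd$-free graphs and complements of graphs of maximum degree less than $2d$. Our results are the following; see also Table~\ref{tab}.

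\begin{enumerate}
\item Our main result solves \dtwoa{} on $\kdd$-dominated graphs in time $k^{\cO(dk)}n^{\cO(1)}$. On $d$-degenerate graphs the same algorithm takes time $2^{\cO(k(d+\log k))}n^{\cO(1)}$.

\item Let $\mathcal G$ be a hereditary class. If there is a $d$ such that all graphs in $\mathcal G$ are $\kdd$-dominated, then the problem is $\FPT$ on $\mathcal G$. Otherwise it is $\W2$-hard on $\mathcal G$.

\item We give reductions that limit further improvement. One of them starts from \tsat, the satisfiability problem with $N$ Boolean variables, each occurring in at most three constraints, where a constraint is an arbitrary truth table on at most $N^{3/4}$ variables. An algorithm with running time $k^{o(k)}n^{\cO(1)}$ on $K_{2,2}$-free graphs would solve \tsat{} in time $2^{o(N)}$. Another shows that, under the Exponential Time Hypothesis (ETH), $d$ must multiply $k\log k$ in the exponent.
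\end{enumerate}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
$G$ & Complexity & Assumption & Reference\\\hline
$\kdd$-free & $2^{\cO((d+k)k^{d+2})}$ & & \cite{Banik}\\\hline
$\kdd$-dominated & $k^{\cO(dk)}$ & & Theorem~\ref{thm:main}\\
$d$-degenerate & $2^{\cO(k(d+\log k))}$ & & Theorem~\ref{thm:main}\\
Any other hereditary class & $\W2$-hard & & Theorem~\ref{thm:dich}\\\hline
$K_{2,2}$-free, or planar & no $2^{o(k)}$ & $\FPT\ne\W1$ & Theorem~\ref{thm:clique}\\
$K_{2,2}$-free, or planar & no polynomial kernel & $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$ & Theorem~\ref{thm:clique}\\
$K_{2,2}$-free, or planar & no $k^{o(k)}$ & \tsat{} not in $2^{o(N)}$ & Theorem~\ref{thm:table}\\
$\kdd$-free & no $2^{f(k)\cdot o(d)}$ & $\FPT\ne\W1$ & Theorem~\ref{thm:d}\\
$\kdd$-free & no $k^{o(dk)}$ & ETH & Corollary~\ref{cor:eth}\\\hline
\end{tabular}
\caption{Complexity of \dtwoa. Polynomial factors are omitted.}\label{tab}
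\end{table}

The lower bounds are proved as reductions, so they are valid whatever the status of ETH. This matters because recent work~\cite{After} designs algorithms on the premise that ETH fails. In that event Corollary~\ref{cor:eth} ceases to be a barrier. Theorem~\ref{thm:table} may remain one: \tsat{} contains sparse $3$-SAT, and we know no reduction in the other direction. From $\FPT\ne\W1$ alone we obtain neither the factor $\log k$ nor the product $dk$.

Our algorithm starts from the notion of a conflict, due to~\cite{Banik}. We guess the isomorphism type of the solution and place its vertices one at a time. While more than $12dk$ conflicts remain, some unplaced vertex of the solution accounts for a $1/(3k)$ fraction of them, and only $k^{\cO(d)}$ vertices of $G$ can do so. Dynamic programming handles the last $12dk$ conflicts. Branching on heavy vertices was used for \textsc{Dominating Set} by Alon and Gutner~\cite{AG}, and our count of heavy vertices is the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

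The lower bounds make one new edge carry many bits of a satisfying assignment, in the spirit of~\cite{LMS,CFG}. To reach $\Omega(d\log k)$ bits per edge without creating a biclique, we use partial Steiner systems with small independence number. Such systems were studied for fixed block size by R\"odl and \v{S}i\v{n}ajov\'a~\cite{RS} and by Eustis and Verstra\"ete~\cite{EV}. We need logarithmic block size and give a direct construction.

\paragraph{Notations.}
We write $n=|V|$ and $[m]=\{1,\dots,m\}$, and $\log$ is binary. For a set $S$ of pairs, $G+S$ is $G$ with these pairs added as edges, and $V_S$ is the set of their ends. A class is \emph{hereditary} if it is closed under induced subgraphs. In a running time, $o(x)$ means $x/g(x)$ for a computable, nondecreasing, unbounded function $g$. See~\cite{book} for parameterized complexity.

\section{Candidates and Conflicts}

Let $G_1$ be the graph on $V$ with edge set $E(G)\cap E(\Gamma)$. Let $A$ be the graph on $V$ with edge set $E(\Gamma)\setminus E(G)$; its edges are the \emph{candidates}. A \emph{conflict} is a candidate whose ends have no common neighbor in $G_1$. A set $S$ of candidates \emph{resolves} a conflict $uv$ if $G_1+S$ has a $u,v$-path with at most two edges. The next lemma is essentially Lemma~1 of~\cite{Banik}.

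\begin{lemma}\label{lem:conf}
$(G,\Gamma,k)$ is a yes-instance if and only if some set of at most $k$ candidates resolves all conflicts.
\end{lemma}
\begin{proof}
By summing along shortest paths of $\Gamma$, the dilation is at most $2$ exactly when the ends of every edge $uv$ of $\Gamma$ are at distance at most $2$. A $u,v$-path of weight at most $2$ is the edge $uv$ or consists of two edges of weight one. In both cases it uses only edges of $\Gamma$, so new edges other than candidates are useless. An edge of $\Gamma$ lacks such a path in $G$ exactly when it is a conflict.
\end{proof}

From now on, a \emph{solution} is a set of at most $k$ candidates that resolves all conflicts. Since distances are integers, the lemma and all our results hold for every $t$ with $2\le t<3$.

\section{Dilation $2$-Augmentation for $\kdd$-dominated Graphs}

In this section $G$ is $\kdd$-dominated or $d$-degenerate, where $d\ge1$. We assume that $k\ge2$ and that there is a conflict, as the problem is otherwise solvable in polynomial time.

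\subsection{Patterns and Placements}

A \emph{pattern} is a graph $T$ with $V(T)\subseteq[2k]$, at most $k$ edges, and no isolated vertices. There are at most $(2k)^{2k}$ patterns, and the algorithm tries each of them. For a pattern $T$ it looks for a homomorphism $\psi\colon T\to A$ such that $\psi(E(T))$ is a solution. We do not require $\psi$ to be injective.

A \emph{placement} is a map $\varphi\colon D\to V$ with $D\subseteq V(T)$. It \emph{settles} a conflict if the ends of the conflict can be named $u,v$ so that, for some $x,y\in D$ with $\varphi(x)=u$, one of the following holds:
\begin{enumerate}
\item[(a)] $\varphi(y)=v$, and $x,y$ are at distance at most two in $T$;
\item[(b)] $xy\in E(T)$ and $\varphi(y)v\in E(G_1)$.
\end{enumerate}
Let $C(\varphi)$ be the set of conflicts that $\varphi$ does not settle. Extending $\varphi$ can only shrink this set.

\begin{lemma}\label{lem:settle}
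If a homomorphism $\psi\colon T\to A$ extends $\varphi$, then $\psi(E(T))$ resolves every conflict settled by $\varphi$. It does so by a path in which every new edge has an end in $\varphi(D)$.
\end{lemma}
\begin{proof}
In case (a), take the image of a shortest $x,y$-path of $T$. In case (b), take the path $\langle u,\varphi(y),v\rangle$.
\end{proof}

For the analysis of a yes-instance, fix an inclusion-minimal solution $S$, a pattern $T$, and an isomorphism $\psi^*$ from $T$ to $(V_S,S)$. A placement is \emph{correct} if it is a restriction of $\psi^*$. For a correct placement $\varphi$, the vertices of $\varphi(D)$ are \emph{placed} and those of $V_S\setminus\varphi(D)$ are \emph{unplaced}.

\begin{lemma}\label{lem:types}
Let $\varphi$ be correct. Every conflict in $C(\varphi)$ has one of the following types.
\begin{enumerate}
\item[(1)] One of its ends is unplaced.
\item[(2)] It is $uv$, where $u$ is placed, and some unplaced $w$ satisfies $uw\in S$ and $wv\in E(G_1)$.
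\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that neither end of $uv\in C(\varphi)$ is unplaced, and take a path that resolves $uv$ in $G_1+S$. If all its edges are in $S$, then $u$ and $v$ are placed and (a) holds, a contradiction. So, up to symmetry, the path is $\langle u,w,v\rangle$ with $uw\in S$ and $wv\in E(G_1)$. Then $u$ is placed. The vertex $w$ is unplaced, since otherwise (b) holds.
\end{proof}

\subsection{Branching on Heavy Vertices}

Let $\varphi$ be any placement with $|C(\varphi)|>12dk$, and put $m=|C(\varphi)|/(3k)$. Thus $m>4d$. For $u\in\varphi(D)$, let $U_u=\{v: uv\in C(\varphi)\}$. Let $W_u$ be the set of vertices $w$ with $uw\in E(A)$ that have at least $m$ neighbors in $U_u$ in the graph $G_1$. A vertex is \emph{heavy} if it is an end of at least $m$ conflicts of $C(\varphi)$, or if it belongs to some $W_u$.

\begin{lemma}\label{lem:heavy}
If $\varphi$ is correct, then some unplaced vertex is heavy.
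\end{lemma}
\begin{proof}
Charge each conflict of type (1) to an unplaced end, and each other conflict of $C(\varphi)$ to its edge $uw\in S$ from type (2). At most $2k$ vertices and $k$ edges are charged, so one of them is charged at least $m$ times. If it is a vertex, that vertex is heavy. If it is an edge $uw$ with $w$ unplaced, then $w\in W_u$.
\end{proof}

\begin{lemma}\label{lem:count}
The number of heavy vertices is at most $\eta$, where $\eta=6k+2kd(4k)^d$ if $G$ is $\kdd$-dominated, and $\eta=6k+24dk^2$ if $G$ is $d$-degenerate.
\end{lemma}
\begin{proof}
At most $2|C(\varphi)|/m=6k$ vertices are ends of $m$ or more conflicts of $C(\varphi)$. There are at most $2k$ choices of $u$, so it remains to bound $|W_u|$. Note that $|U_u|\le3km$.

Suppose that $G$ is $\kdd$-dominated. Candidates are non-edges of $G$, so $U_u\cup W_u$ is disjoint from $N_G[u]$. Hence every $d$-subset of $U_u$ has at most $d-1$ common $G_1$-neighbors in $W_u$. Double counting gives
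\[
|W_u|\binom{\lceil m\rceil}{d}\le(d-1)\binom{|U_u|}{d},
\qquad\text{so}\qquad
|W_u|\le d\left(\frac{3km}{m-d}\right)^d\le d(4k)^d .
\]

Suppose that $G$ is $d$-degenerate. The graph $G_1[U_u\cup W_u]$ has at least $m|W_u|/2$ and at most $d(|U_u|+|W_u|)$ edges. As $m/2-d\ge m/4$, we get $|W_u|\le4d|U_u|/m\le12dk$.
\end{proof}

\begin{brule}
If $|C(\varphi)|>12dk$, branch on all pairs of a vertex $x\in V(T)\setminus D$ and a heavy vertex $z$, and set $\varphi(x)=z$. If there is no such pair, discard the branch.
\end{brule}

We start from the empty placement and apply the rule exhaustively. The search tree has depth at most $2k$ and at most $(2k\eta)^{2k}$ leaves. By Lemma~\ref{lem:heavy}, for the pattern of $S$ some leaf is a correct placement with $|C(\varphi)|\le12dk$.

\subsection{Solving Instances with Few Unsettled Conflicts}

\begin{lemma}\label{lem:leaf}
Given $T$ and a placement $\varphi$ with $|C(\varphi)|\le12dk$, an algorithm running in time $(24dk+1)^{2k}2^{12dk}n^{\cO(1)}$ either returns a solution or fails. It does not fail if $\varphi$ is correct.
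\end{lemma}
\begin{proof}
Let $Z$ be the set of ends of the conflicts in $C(\varphi)$, so $|Z|\le24dk$. Try all extensions $\varphi'\colon D'\to V$ of $\varphi$ with $\varphi'(D'\setminus D)\subseteq Z$. There are at most $(24dk+1)^{2k}$ of them. Discard $\varphi'$ unless it is a homomorphism from $T[D']$ to $A$ and $V(T)\setminus D'$ is independent in $T$.

For $y\in V(T)\setminus D'$ and $w\in V$, define
\begin{align*}
L(y)&=\{w\in V: \varphi'(x)w\in E(A)\text{ for all }x\in N_T(y)\},\\
Q(y,w)&=\{\varphi'(x)v\in C(\varphi') : x\in N_T(y),\ wv\in E(G_1)\}.
\end{align*}
We look for vertices $w_y\in L(y)$ with $\bigcup_y Q(y,w_y)=C(\varphi')$. Process the vertices $y$ in turn, storing all unions obtainable so far. This takes time $2^{12dk}n^{\cO(1)}$.

If such vertices exist, setting $\psi(y)=w_y$ extends $\varphi'$ to a homomorphism $\psi\colon T\to A$. The set $\psi(E(T))$ resolves the settled conflicts by Lemma~\ref{lem:settle}. It resolves each conflict $\varphi'(x)v\in Q(y,w_y)$ through $w_y$. So it is a solution, and we return it.

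Now let $\varphi$ be correct, and let $\varphi'$ be the restriction of $\psi^*$ to $D\cup(\psi^*)^{-1}(Z)$. With respect to $\varphi'$, no end of a conflict in $C(\varphi')$ is unplaced. We check that $\varphi'$ is not discarded. Suppose that both ends of some $e\in S$ are unplaced. By minimality of $S$, there is a conflict $uv$ all of whose resolving paths use $e$. By Lemma~\ref{lem:settle}, $uv\in C(\varphi')$. But a $u,v$-path with at most two edges has $u$ or $v$ in each edge, so $u$ or $v$ is unplaced, a contradiction. Hence $V(T)\setminus D'$ is independent.

Finally, all conflicts in $C(\varphi')$ have type (2) of Lemma~\ref{lem:types}. Thus the choice $w_y=\psi^*(y)$ succeeds.
\end{proof}

We run Lemma~\ref{lem:leaf} at every leaf with at most $12dk$ unsettled conflicts. A solution is found if and only if one exists. The total time is
\[
(2k)^{2k}\cdot(2k\eta)^{2k}\cdot(24dk+1)^{2k}\cdot2^{12dk}\cdot n^{\cO(1)}.
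\]
Substituting the values of $\eta$ and using $d^{\cO(k)}\le2^{\cO(dk)}$ gives our main theorem.

\begin{theorem}\label{thm:main}
\dtwoa{} can be solved deterministically in time $k^{\cO(dk)}n^{\cO(1)}$ when $G$ is $\kdd$-dominated, and in particular when $G$ is $\kdd$-free. When $G$ is $d$-degenerate, it can be solved in time $2^{\cO(k(d+\log k))}n^{\cO(1)}$. The degree of the polynomial does not depend on $d$.
\end{theorem}

\begin{corollary}
\dtwoa{} can be solved in time $2^{\cO(k\log k)}n^{\cO(1)}$ when $G$ is a forest, is planar, excludes a fixed minor, or belongs to a fixed nowhere dense class.
\end{corollary}

\section{$\W2$-hardness for All Other Hereditary Classes}

Write $K_1\cup H$ for the graph $H$ together with an isolated vertex.

\begin{lemma}\label{lem:ramsey}
Let $\mathcal G$ be a hereditary class that, for every $d$, contains a graph that is not $\kdd$-dominated. Then $\mathcal G$ contains $K_1\cup K_m$ for all $m$, or it contains $K_1\cup K_{m,m}$ for all $m$.
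\end{lemma}
\begin{proof}
Given $m$, let $d$ be the Ramsey number $R(m,m)$. Take $G\in\mathcal G$, a vertex $u$, and a $\kdd$ in $G-N_G[u]$. Either one side of this biclique contains an $m$-clique, or both sides contain independent $m$-sets. Together with $u$, we obtain an induced $K_1\cup K_m$ or $K_1\cup K_{m,m}$. One outcome occurs for infinitely many $m$, and hence for all $m$.
\end{proof}

As in the work of Gao, Hare and Nastos on diameter augmentation~\cite{GHN}, we reduce from \textsc{Dominating Set}. This problem is $\W2$-hard on bipartite graphs~\cite{RSa}.

\begin{theorem}\label{thm:dich}
Let $\mathcal G$ be a hereditary class. If there is a $d$ such that all graphs in $\mathcal G$ are $\kdd$-dominated, then \dtwoa{} with $G\in\mathcal G$ is $\FPT$ parameterized by $k$. Otherwise it is $\W2$-hard.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:main}. For the second, let $H$ be a bipartite graph, and let $\Gamma$ be $H$ with a new vertex $u$ adjacent to all others. In $G$, the vertex $u$ is isolated, and $V(H)$ induces either a clique or the complete bipartite graph on the two sides of $H$. By Lemma~\ref{lem:ramsey}, one of these two choices always gives $G\in\mathcal G$.

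We have $E(G_1)=E(H)$. The candidates are the pairs $uv$ with $v\in V(H)$, and all of them are conflicts. A set $\{uw:w\in X\}$ resolves $uv$ exactly when $v\in X$ or $v$ has a neighbor in $X$ in $H$. So solutions correspond to dominating sets of $H$ of size at most $k$.
\end{proof}

\section{Hardness in Terms of $k$ when $G$ is $K_{2,2}$-free or Planar}

\subsection{Encoding Tables by New Edges}

A \emph{table system} consists of a set $X$ of variables with domain $[q]$, where $q\ge4$, and a collection of tables. A table $T$ has a scope $X_T\subseteq X$ with $|X_T|\ge3$, and a list of assignments to $X_T$, called \emph{rows}. Every variable lies in some scope. The system is \emph{satisfiable} if some assignment to $X$ restricts to a row of every table. We are also given a coloring $\gamma\colon X\to[j]$ that is injective on every scope. Put $\ell=\sum_T|X_T|$.

\begin{lemma}\label{lem:tables}
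From a table system one can construct, in polynomial time, an instance $(G,\Gamma,k)$ with $k=\cO(\ell+jq^2)$ that has a solution if and only if the system is satisfiable. The graph $G$ can be chosen to be planar of treewidth at most two. Alternatively, it can be chosen to be $K_{2,2}$-free.
\end{lemma}
\begin{proof}
We create the following vertices.
\begin{itemize}
\item For $i\in[j]$ and $a\in[q]$, a \emph{selector} $c_{i,a}$ and a \emph{label} $\lambda_{i,a}$.
\item For $i\in[j]$ and distinct $a,b\in[q]$, a vertex $f_{i,a,b}$.
\item For every variable $x$, a vertex $y_x$.
\item For every table $T$, two \emph{hubs}, and a \emph{row vertex} $w_{T,\rho}$ for every row $\rho$.
\end{itemize}
The graph $\Gamma$ contains $G$ and has three further kinds of edges. Below, $T$ ranges over the tables, $h$ over the two hubs of $T$, $\rho$ over the rows of $T$, $x$ over $X_T$, and $a$ over $[q]$.
\begin{itemize}
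\item \emph{Forcing edges:} $c_{i,a}\lambda_{i,b}$ and $c_{i,a}f_{i,a,b}$, for all $i$ and all $b\ne a$.
\item \emph{Demands:} $h\lambda_{\gamma(x),a}$ and $hy_x$.
\item \emph{Options:} $y_xc_{\gamma(x),a}$, $hc_{\gamma(x),a}$, $hw_{T,\rho}$ and $w_{T,\rho}\lambda_{\gamma(x),\rho(x)}$.
\end{itemize}
The graph $G$ contains the edges $f_{i,a,b}\lambda_{i,b}$. It also gives the ends of every option a common neighbor, in one of two ways.
\begin{itemize}
\item Add a vertex $p_1$ adjacent to all hubs, row vertices and selectors, a vertex $p_2$ adjacent to all row vertices and labels, and a vertex $p_3$ adjacent to all selectors and all $y_x$. Then $G$ consists of two graphs of the form $K_{2,m}$ that share $p_1$, with trees attached. So it is planar of treewidth at most two.
\item For every option, add a private vertex adjacent to its two ends. Then $G$ is a subdivision of a simple graph with pendant vertices attached, and is $K_{2,2}$-free.
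\end{itemize}
If $\Gamma$ is disconnected, join its components by bridges that belong to both graphs. This creates no cycle and no conflict.

In both versions, the conflicts are exactly the forcing edges and the demands. The common neighbors in $\Gamma$ that we need are as follows, where $i=\gamma(x)$.
\begin{itemize}
\item Those of $h$ and $\lambda_{i,a}$ are the $c_{i,b}$ with $b\ne a$ and the $w_{T,\rho}$ with $\rho(x)=a$.
\item Those of $h$ and $y_x$ are the selectors of color $i$.
\item The only one of $c_{i,a}$ and $f_{i,a,b}$ is $\lambda_{i,b}$.
\end{itemize}
We set
\[
k=jq(q-1)+|X|+\sum_T\bigl(3|X_T|+2\bigr).
\]

$(\Rightarrow)$ Let $\alpha$ satisfy the system. Take all edges $c_{i,a}\lambda_{i,b}$ with $a\ne b$, and all edges $y_xc_{\gamma(x),\alpha(x)}$. For a table $T$, let $\rho=\alpha|_{X_T}$. Join both hubs to $w_{T,\rho}$. For each $x\in X_T$, join both hubs to $c_{\gamma(x),\alpha(x)}$, and join $w_{T,\rho}$ to $\lambda_{\gamma(x),\alpha(x)}$. These are $k$ edges, and they resolve all forcing edges. The demand $h\lambda_{\gamma(x),\alpha(x)}$ is resolved through $w_{T,\rho}$. The other demands for $h$ and $x$ are resolved through $c_{\gamma(x),\alpha(x)}$.

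$(\Leftarrow)$ Let $S$ be a solution. We count its edges in pairwise disjoint classes. First, $S$ contains $c_{i,a}\lambda_{i,b}$ or $c_{i,a}f_{i,a,b}$ for each of the $jq(q-1)$ triples.

Next, $S$ has an edge at every $y_x$. If it has only one, then this edge resolves the demands $hy_x$ of two different hubs, so it leads to a selector.

For $x\in X_T$ and $i=\gamma(x)$, let $S(T,x)$ consist of the edges of $S$ from a hub of $T$ to a selector or label of color $i$, and from a row vertex of $T$ to a label of color $i$.

\begin{claim}\label{cl:three}
We have $|S(T,x)|\ge3$. If equality holds, then there is a value $a$ such that $c_{i,a}$ is the only selector of color $i$ joined by $S$ to either hub of $T$. Moreover, $S$ then joins both hubs to some $w_{T,\rho}$ with $\rho(x)=a$.
\end{claim}
\begin{proof}
If a hub $h$ is joined to no selector of color $i$, then each of the $q\ge4$ demands $h\lambda_{i,a}$ needs an edge of $S(T,x)$ at its label. If $h$ is joined to exactly one, say $c_{i,a}$, then $h\lambda_{i,a}$ still needs an edge of $S(T,x)$ at $\lambda_{i,a}$. Therefore $|S(T,x)|\ge4$, unless each hub is joined to exactly one selector of color $i$ and a single edge at a label serves both hubs. In that case the two selectors are the same $c_{i,a}$. The third edge cannot end at a hub, so it is $w_{T,\rho}\lambda_{i,a}$, where $\rho(x)=a$ and $w_{T,\rho}$ is joined to both hubs.
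\end{proof}

Let $S(T)$ be the union of the sets $S(T,x)$ and the set of edges of $S$ between hubs and row vertices of $T$. If some $S(T,x)$ has size three, then $|S(T)|\ge3|X_T|+2$ by Claim~\ref{cl:three}. Otherwise $|S(T)|\ge4|X_T|>3|X_T|+2$.

These lower bounds add up to $k$, so all of them are tight. Hence every $y_x$ has exactly one edge in $S$, leading to a selector $c_{\gamma(x),\alpha(x)}$; this defines an assignment $\alpha$. Every $S(T,x)$ has size three, and the hubs of $T$ are joined to a single row vertex $w_{T,\rho}$. The demand $hy_x$ must be resolved through $c_{\gamma(x),\alpha(x)}$, so Claim~\ref{cl:three} gives $\rho(x)=\alpha(x)$ for all $x\in X_T$. Thus $\alpha$ satisfies the system.
\end{proof}

\subsection{Reduction from \textsc{Clique}}

We use the following theorem of Bodlaender, Jansen and Kratsch~\cite{BJK}. Suppose that the OR of $\tau$ instances of an $\mathsf{NP}$-hard problem, all from one class of a polynomial equivalence relation and of size at most $m$, can be encoded in polynomial time as one instance with parameter polynomial in $m+\log\tau$. Then the target problem has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. The use of \textsc{Clique} with a logarithmic factor in the parameter follows~\cite{HKSWW}.

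\begin{theorem}\label{thm:clique}
Restrict $G$ to $K_{2,2}$-free graphs, or to planar graphs of treewidth at most two. Then \dtwoa{} has no $2^{o(k)}n^{\cO(1)}$ algorithm unless $\FPT=\W1$, and no polynomial kernel in $k$ unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.
\end{theorem}
\begin{proof}
Let $H$ have $N\ge2$ vertices, and suppose that we seek a clique of size $\kappa\ge2$. Describe each of the $\kappa$ clique vertices by $\lceil\log_4N\rceil+1$ variables with domain $[4]$, and give all variables distinct colors. For each pair of clique vertices, add a table whose rows are the ordered edges of $H$. Lemma~\ref{lem:tables} gives an equivalent instance with $\log_4N\le k\le C\kappa^2\log N$, for an absolute constant $C$.

Consider an algorithm with running time $2^{k/g(k)}n^{\cO(1)}$. If $g(\lceil\log_4N\rceil)\ge C\kappa^2$, it runs in polynomial time on this instance. Otherwise $N$ is bounded by a computable function of $\kappa$. So \textsc{Clique} would be $\FPT$.

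For the second statement, apply the reduction to the disjoint union of $\tau$ instances with the same $\kappa$ and the same number $m\ge\kappa$ of vertices. The result encodes their OR, and $k=\cO(m^2\log(m\tau))$.
\end{proof}

\subsection{Reduction from \tsat}

\begin{theorem}\label{thm:table}
Suppose that \dtwoa{} can be solved in time $k^{ck}n^{\cO(1)}$ on $K_{2,2}$-free graphs, or on planar graphs of treewidth at most two. Then \tsat{} can be solved in time $2^{\cO(cN)+o(N)}$, where the constant in $\cO(cN)$ is absolute.
\end{theorem}
\begin{proof}
Assume that $N$ is large, and delete the variables that occur in no constraint. The arities of the constraints sum to at most $3N$. So we can greedily split the constraints into $\cO(N^{1/4})$ batches with at most $2N^{3/4}$ variables each. For every batch, list all assignments to its variables that satisfy it. This takes time $2^{\cO(N^{3/4})}$.

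The \emph{type} of a variable is the set of at most three batches that contain it. There are $\cO(N^{3/4})$ types. Put $b=\lfloor(\log N)/20\rfloor$ and $q=2^b$. Pack the variables of each type into words of $b$ bits, with at most one shorter word per type. This gives $N/b+\cO(N^{3/4})$ words.

Regard the words as variables with domain $[q]$ and the batches as tables. Add three private variables with a fixed value to each scope. We obtain an equivalent table system with $\ell=\cO(N/\log N)$. Every variable shares a scope with $\cO(N^{3/4})$ others, so a greedy coloring has $j=\cO(N^{3/4})$, and $jq^2=\cO(N^{0.85})$. Lemma~\ref{lem:tables} now gives an instance with $k=\cO(N/\log N)$ and $n=2^{\cO(N^{3/4})}$. The assumed algorithm solves it in the stated time.
\end{proof}

\section{Hardness in Terms of $d$ when $G$ is $\kdd$-free}

Both reductions in this section pass through \textsc{Set Cover}.

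\begin{lemma}\label{lem:sc}
Let $d\ge3$. An instance of \textsc{Set Cover} with budget $k$, in which no $d$ sets have $d$ common elements, reduces in polynomial time to an instance $(G,\Gamma,k)$ with $\kdd$-free $G$.
\end{lemma}
\begin{proof}
We may assume that every element lies in some set. Let $G$ be the incidence graph of the set system, together with a new vertex $u$ that is joined to every set by a private path with two edges. The inner vertices of these paths have degree two, so neither they nor $u$ lie in a $\kdd$. Hence $G$ is $\kdd$-free.

Obtain $\Gamma$ from $G$ by joining $u$ to all sets and all elements. The conflicts are the pairs $ux$ with $x$ an element. Such a conflict is resolved exactly by $ux$ itself or by an edge $uF$ with $x\in F$. An edge of the first kind can be replaced by one of the second kind. So there is a solution if and only if there is a cover with at most $k$ sets.
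\end{proof}

\subsection{Reduction from \textsc{Clique}}

\begin{theorem}\label{thm:d}
Unless $\FPT=\W1$, there is no computable $f$ such that \dtwoa{} on $\kdd$-free graphs can be solved in time $2^{f(k)\cdot o(d)}n^{\cO(1)}$.
\end{theorem}
\begin{proof}
We use the standard binary encoding of \textsc{Clique}. Let $V(H)\subseteq\{0,1\}^B$, where $B=\lceil\log N\rceil$, and let $\kappa\ge2$ be the clique size. The elements are the indices $i\in[\kappa]$, the pairs $\{i,i'\}$ of distinct indices, and the tuples $(i,i',p,\beta)$ with $i\ne i'$, $p\in[B]$ and $\beta\in\{0,1\}$. There are two kinds of sets.
\begin{itemize}
\item For $i\in[\kappa]$ and $v\in V(H)$, a set containing $i$ and all tuples $(i,i',p,v_p)$.
\item For $i<i'$ and every ordered edge $(v,v')$, a set containing $\{i,i'\}$ and all tuples $(i,i',p,1-v_p)$ and $(i',i,p,1-v'_p)$.
\end{itemize}
Put $k=\kappa+\binom\kappa2$. A cover with $k$ sets selects exactly one vertex for every index and one edge for every pair. It covers all tuples exactly when each selected edge agrees in every bit with the two selected vertices. So such covers correspond to $\kappa$-cliques.

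Lemma~\ref{lem:sc} applies with $d$ equal to one more than the number of elements, so $\log N\le d=\cO(\kappa^2\log N)$. As in Theorem~\ref{thm:clique}, the assumed algorithm makes \textsc{Clique} $\FPT$.
\end{proof}

\subsection{Reduction from \textsc{Vertex Cover}}

We want a single set to stand for $\Omega(d\log k)$ vertices of a vertex cover, although different sets may share only $\cO(d)$ vertices. The next lemma supplies such sets without knowing the cover.

\begin{lemma}\label{lem:design}
Fix $0<\varepsilon<1$ and an integer $r\ge1$. For all large $b$, let $s=\lfloor r\log b/(2\log(2/\varepsilon))\rfloor$. In time $2^{\cO(b)}$ one can construct a family of $b^{\cO(r)}$ subsets of $[b]$, each of size $s$, such that
\begin{enumerate}
\item[(i)] any two members share at most $r$ elements, and
\item[(ii)] every subset of $[b]$ of size at least $\varepsilon b$ contains a member.
\end{enumerate}
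\end{lemma}
\begin{proof}
Put $a=\lceil\varepsilon b\rceil$ and $M=\lceil2b^{1+r/2}\rceil$, and start with the empty family. Call an $s$-set \emph{admissible} if it shares at most $r$ elements with every current member. Call an $a$-set \emph{open} if it contains no current member. While an open set exists, add an admissible set that lies in the largest number of open sets. Each round takes time $2^{\cO(b)}$ by exhaustive search.

Suppose that there are fewer than $M$ members so far. A uniformly random $s$-subset of a given $a$-set is inadmissible with probability at most
\[
M\binom{s}{r+1}\left(\frac sa\right)^{r+1}=\cO\bigl(b^{-r/2}s^{2r+2}\bigr),
\]
which is at most $1/2$ for large $b$. By averaging, some admissible set lies in a fraction of the open sets that is at least
\[
\frac12\binom as\Big/\binom bs\ \ge\ \frac12\left(\frac{a-s}{b}\right)^s\ \ge\ \frac12\left(\frac\varepsilon2\right)^s\ \ge\ \frac12b^{-r/2}.
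\]
After $M$ rounds, at most $2^b\exp(-Mb^{-r/2}/2)\le2^be^{-b}<1$ open sets would remain. So the process ends within $M$ rounds.
\end{proof}

\begin{theorem}\label{thm:joint}
For every $\delta>0$ there is a $c>0$ with the following property. If, for some $d\ge4$, \dtwoa{} on $\kdd$-free graphs can be solved in time $k^{cdk}n^{\cO(1)}$, then \textsc{Vertex Cover} on $N$-vertex graphs of maximum degree three can be solved in time $\cO(2^{\delta N})$.
\end{theorem}
\begin{proof}
Choose $0<\varepsilon<1/4$ so that the binary entropy of $2\varepsilon$ is at most $\delta/3$, and put $c=\delta/(90\log(2/\varepsilon))$. Fix $d\ge4$ and let $r=\lfloor(d-1)/3\rfloor$, so that $r\ge d/6$.

Let $H$ have maximum degree three and $N$ vertices, with $N$ large, and let $\ell\le N$ be the budget. Put $b=\lceil\sqrt N\rceil$. Color $H$ properly with four colors, and split the color classes into \emph{blocks} of $b$ vertices, leaving fewer than $4b$ vertices outside the blocks. Put a copy of the family from Lemma~\ref{lem:design} on every block, and let $\mathcal F$ be the union of these copies. For large $N$, the size of the members satisfies
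\[
s\ge\frac{d\log N}{30\log(2/\varepsilon)}.
\]
For $F\in\mathcal F$, let $E_F$ be the set of edges of $H$ with an end in $F$.

\begin{claim}\label{cl:free}
No three of the sets $E_F$ have $d$ common elements.
\end{claim}
\begin{proof}
If three of them share an edge, then two of the corresponding members $F,F'$ contain the same end of this edge. So $F$ and $F'$ lie in one block. Blocks are independent, and hence every edge of $E_F\cap E_{F'}$ has an end in $F\cap F'$. There are at most $3r<d$ such edges.
\end{proof}

For every $Y\subseteq V(H)$ with $|Y|\le\min\{\ell,2\varepsilon N\}$, form an instance of \textsc{Set Cover}. Its elements are the edges with no end in $Y$, its sets are the restrictions of the $E_F$ to these edges, and its budget is $k=\lfloor(\ell-|Y|)/s\rfloor$.

A solution to any of these instances, together with $Y$, gives a vertex cover of size at most $\ell$. Conversely, take such a vertex cover and remove members of $\mathcal F$ from it for as long as it contains one. By property (ii), the remaining set $Y$ has at most $\varepsilon N+4b\le2\varepsilon N$ vertices. The removed members are disjoint, so there are at most $\lfloor(\ell-|Y|)/s\rfloor$ of them, and they solve the instance for $Y$.

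By Claim~\ref{cl:free} and Lemma~\ref{lem:sc}, the assumed algorithm applies to each instance. There are at most $2^{\delta N/3}$ instances. Each has size $N^{\cO(d)}$ and budget $k\le N/s$, so
\[
k^{cdk}\le2^{cd(N/s)\log N}\le2^{\delta N/3}.
\]
Since $d$ is fixed, the total time is $2^{2\delta N/3}N^{\cO(1)}+2^{\cO(\sqrt N)}=\cO(2^{\delta N})$.
\end{proof}

By the sparsification lemma and standard reductions~\cite{IPZ,JS}, ETH gives a $\delta>0$ such that neither of the following can be solved in time $\cO(2^{\delta N})$: $3$-SAT with $N$ variables that each occur in at most three clauses, and \textsc{Vertex Cover} on $N$-vertex graphs of maximum degree three. Applying Theorem~\ref{thm:table} for $d\in\{2,3\}$ and Theorem~\ref{thm:joint} for $d\ge4$, we obtain a bound that matches Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:eth}
Assuming ETH, there is an absolute constant $c>0$ such that, for every $d\ge2$, \dtwoa{} on $\kdd$-free graphs cannot be solved in time $k^{cdk}n^{\cO(1)}$.
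\end{corollary}

\section{Conclusion}

We solved \dtwoa{} in time $k^{\cO(dk)}n^{\cO(1)}$ on a class that contains all $\kdd$-free graphs, determined the hereditary classes on which the problem is $\FPT$, and ruled out polynomial kernels. Our proof that the exponent $dk\log k$ is optimal needs stronger hypotheses than $\FPT\ne\W1$. It remains open whether that assumption alone excludes a running time of $2^{\cO(dk)}n^{\cO(1)}$. Another natural problem is to classify the hereditary classes for $t\ge3$, where edges of weight greater than one begin to matter.

\end{document}
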